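\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\FF{{\mathcal F}}
\def\RR{{\mathcal R}}
\def\tn{{\mathbf t}_n}
\def\eps{\varepsilon}
\def\tr{{\rm tr}}
\def\ind{{\rm ind}}
\def\vol{{\rm vol}}
\def\one{{\mathbf 1}}

\title{Robustly wild extremal graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjectures of Lov\'asz and Szegedy predicted that every extremal problem
about subgraph densities has a solution that is finitely forcible, has a
compact and finite dimensional space of typical vertices, and has small weak
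regularity partitions. The known counterexamples rest on exactly tuned
equations, and leave open whether the prediction holds for generic problems.
We show that it does not. There are open sets of extremal problems in which no
optimal graphon is finitely forcible. Moreover, every optimal graphon has a
non-compact space of typical vertices containing the Hilbert cube, needs
$2^{\eps^{-2+o(1)}}$ classes in a weak regularity partition, and contains
every computable $0/1$ valued bipartite graphon. Such open sets can be found
arbitrarily close, in the uniform norm, to any given objective function.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\it graphon} is a symmetric measurable function $W:~[0,1]^2\to[0,1]$, and
the {\it density} of a simple graph $F$ in $W$ is
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,dx.
\]
Graphons are the limits of dense graph sequences \cite{LSz1}. Many questions
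of extremal graph theory therefore take the form
\begin{equation}\label{EQ:PROB}
\text{minimize}\quad t(f,W)\qquad\text{subject to}\quad t(F_i,W)=a_i\quad
(i=1,\dots,r),
\end{equation}
where $f$ is a {\it quantum graph}, that is, a real linear combination of
simple graphs.

In the classical instances the optimum is attained by a stepfunction. This is
so for Tur\'an's theorem, for the minimum number of $4$-cycles at a given edge
density \cite{CGW}, and for the minimum number of triangles \cite{Razb2}.
Stepfunctions are {\it finitely forcible} \cite{LSos}: finitely many of their
densities determine all the others.

Lov\'asz and Szegedy \cite{LSz} found further finitely forcible graphons and
proposed a general picture of extremal graphs. They associate with $W$ its
{\it space of typical vertices} $T(W)$, the support in $L_1[0,1]$ of the
distribution of the random function $W(x,.)$. Their Conjecture 7 says that
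every extremal problem has a finitely forcible solution. Their Conjectures 9
and 10 say that $T(W)$ is compact and finite dimensional if $W$ is finitely
forcible. The intended consequence was that every extremal problem has a
solution with weak regularity partitions of polynomial size.

All three conjectures are false. Glebov, Kr\'al' and Volec \cite{GKV}
disproved compactness, and Glebov, Klimo\v{s}ov\'a and Kr\'al' \cite{GKK}
disproved finite dimensionality. Cooper, Kaiser, Kr\'al' and Noel \cite{CKKN}
showed that the regularity partitions can be very large. By a theorem of
Cooper, Kr\'al' and Martins \cite{CKM}, sharpened in \cite{KLNS}, every
graphon is contained in a finitely forcible one. Finally, Grzesik, Kr\'al' and
L.~M.~Lov\'asz \cite{GKL} constructed a problem with no finitely forcible
solution; this is the work closest to ours. (Two other questions from
\cite{LSz} were answered recently in \cite{SYZ,Zh}.)

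These constructions use systems of equations $t(F_i,W)=a_i$ that must hold
exactly. Stepfunctions are dense, so every solvable system of this kind
acquires a stepfunction solution after an arbitrarily small change of the
$a_i$. One could therefore hope that the counterexamples are degenerate, and
that the picture of Lov\'asz and Szegedy is correct for almost every choice of
the data in \eqref{EQ:PROB}, or at least for a dense set of choices. Our aim
is to show that even the weaker hope fails.

A function $B:~[0,1]^2\to\{0,1\}$, not necessarily symmetric, is a {\it
computable bigraphon} if some program with access to the binary digits of $x$
and $y$ halts with output $B(x,y)$ for almost all $(x,y)$. A graphon $W$ {\it
contains} $B$ if $W(x,y)=B(\varphi(x),\psi(y))$ almost everywhere on
$X\times Y$, where $X$ and $Y$ are disjoint sets of positive measure, and
$\varphi$ and $\psi$ carry their normalized measures to the Lebesgue measure.

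\begin{definition}\label{DEF:WILD}
A graphon $W$ is {\bf wild} if it has all of the following properties.
\begin{itemize}
\item[(W1)] $W$ is not finitely forcible.
\item[(W2)] $W$ contains every computable bigraphon.
\item[(W3)] $T(W)$ is not compact, and it contains a homeomorphic copy of the
Hilbert cube $[0,1]^\N$.
\item[(W4)] For some $c>0$ and all small $\eps>0$, every stepfunction within
$\eps$ of $W$ in the cut norm has at least
$2^{c\eps^{-2}/\log^4(1/\eps)}$ steps.
\end{itemize}
\end{definition}

Property (W4) is close to the worst possible behavior, since
$2^{O(\eps^{-2})}$ steps always suffice \cite{FK}.

Let $\FF_n$ be the set of connected simple graphs with at least $2$ and at
most $n$ nodes, and let $\tn(W)=(t(F,W):~F\in\FF_n)$. We take $C^1$ norms of
functions on $\R^{\FF_n}$ over the cube $[-1,2]^{\FF_n}$.

\begin{definition}\label{DEF:ROB}
A $C^1$ function $\Phi:~\R^{\FF_n}\to\R$ is {\bf robustly wild} if for every
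$\Psi$ sufficiently close to $\Phi$ in the $C^1$ norm, every graphon
minimizing $\Psi(\tn(W))$ is wild.
\end{definition}

Our main results, proved in Section \ref{MAIN}, are the following. {\it For
every large $n$ there are graphs $F_1,\dots,F_r\in\FF_n$ and a nonempty open
set of data $(f,a)$ for which \eqref{EQ:PROB} is feasible and all its optimal
solutions are wild.} Here every right hand side, and the coefficient of every
graph on at most $n$ nodes, may be perturbed independently. The constraints
can be dispensed with: there are robustly wild quadratic polynomials. The
phenomenon is also widespread: {\it every objective $t(g,.)$ is a uniform
limit of robustly wild polynomial objectives.}

The difficulty is that an equation forced by minimizing a sum of squares is
destroyed by a linear perturbation. In Section \ref{STAB} we get around this
by imposing each equation only on those vertices that are attached to a copy
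of a rigid graph with $n-3$ nodes. Graphs on $n$ nodes can then see so little
of the equation that we can list all its perturbations, and each of them turns
out to have the same consequences as the original. In Sections \ref{MACH} and
\ref{WILD} we show that such equations, together with forbidden induced
subgraphs, can force wildness. This part includes a short new disproof of
Conjecture 7 of \cite{LSz}.

We do not use the earlier counterexamples, but we borrow several ideas. Rigid
graphs were used to mark parts of a graphon by Hatami and Norin \cite{HN}.
Gram matrices of rooted densities come from Razborov's flag algebras
\cite{Razb1}, and the adjustment of densities by small extra components from
Erd\H{o}s, Lov\'asz and Spencer \cite{ELS}. Graphons assembled from colored
parts appear in \cite{GKV,GKK}, and Turing machines were simulated in graphons
in the first version of \cite{CKM}. Our proof of (W1) is modeled on the
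twisting argument of Cai, F\"urer and Immerman \cite{CFI}.

\section{Preliminaries}

\subsection{Graphons and copies}

We refer to \cite{Lov} for background. We allow graphons on measure spaces of
total measure less than $1$, and complete them with isolated vertices. Measure
is denoted by $\mu$ and is never renormalized. With this convention $\tn$ is
additive over disjoint unions. The set $D_n$ of all vectors $\tn(W)$ is
compact.

The {\it induced density} $t_\ind(F,W)$ is obtained by inserting a factor
$1-W(x_i,x_j)$ in the definition of $t(F,W)$ for each non-edge $ij$. Adding
edges preserves connectivity, so by inclusion--exclusion the induced densities
of the graphs in $\FF_n$ form a system of linear coordinates on $\R^{\FF_n}$.

A tuple $(x_i:~i\in V(F))$ is a {\it copy} of $F$ if $W(x_i,x_j)>0$ for all
edges and $W(x_i,x_j)<1$ for all non-edges. We say that $F$ {\it occurs} in
$W$ if its copies have positive measure. The same words are used for graphs
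and graphons with colored vertices. Any coordinate of a set of tuples of
positive measure can be {\it doubled}: by Fubini's theorem, the tuples
$(x_1,x_1',x_2,\dots)$ for which both $(x_1,x_2,\dots)$ and $(x_1',x_2,\dots)$
are in the set have positive measure.

Statements about vertices are understood up to null sets. When we fix a tuple
from a set of positive measure, we choose it outside countably many null sets,
so that the almost everywhere statements in use hold for almost all its
extensions.

A {\it class} is a set of positive measure on which $W(x,.)$ is identically
$0$ or identically $1$, for almost every $x$. To {\it join} two sets means to
put $W=1$ between them. A {\it blow-up} of a graph has an independent class
for each node, and two classes are joined exactly when the nodes are adjacent.

\subsection{Ridges}

Robustness will come from a sharp edge in the boundary of $D_n$.

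\begin{definition}\label{DEF:RIDGE}
A {\bf ridge} at a point $y^0$ is a smooth submanifold $\Sigma$ of
$\R^{\FF_n}$ with $y^0\in\Sigma\subseteq D_n$, together with a linear function
$f_0$, such that the following hold.
\begin{itemize}
\item[(R1)] $\Sigma$ is the zero set of a smooth submersion $e$ from a
neighborhood of $y^0$ to a Euclidean space. There is a linear function
$\lambda$ with $\lambda(e(y))\ge|e(y)|$ for all $y\in D_n$ in this
neighborhood.
\item[(R2)] $f_0\ge0$ on $D_n$, $f_0(y^0)=0$, and $df_0=d(\lambda\circ e)$ at
$y^0$. All zeros of $f_0$ in $D_n$ lie in the affine tangent space of $\Sigma$
at $y^0$.
\end{itemize}
\end{definition}

An open neighborhood of $y^0$ in a ridge is again a ridge.

\begin{lemma}\label{LEM:RIDGE}
Let $\Sigma$ be a ridge at $y^0$. Choose $F_1,\dots,F_r\in\FF_n$ so that
$z=(y_{F_1},\dots,y_{F_r})$ is a coordinate system on $\Sigma$ near $y^0$.

\smallskip

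{\rm(a)} If $\Psi$ is $C^1$-close to $f_0$ and $a$ is close to $z(y^0)$, then
the set $\{y\in D_n:~z(y)=a\}$ is nonempty, and all minimum points of $\Psi$
on it lie in $\Sigma$.

\smallskip

{\rm(b)} Let $\Phi$ be a $C^1$ function whose only minimum point on $D_n$ is
$y^0$, with $d\Phi(y^0)=c\,df_0$ for some $c>0$. If $\Psi$ is $C^1$-close to
$\Phi$, then all minimum points of $\Psi$ on $D_n$ lie in $\Sigma$.
\end{lemma}

\begin{proof}
In case (a) put $\Phi=f_0$ and $c=1$. The pair $(z,e)$ is a coordinate system
of $\R^{\FF_n}$ near $y^0$, in which the partial derivative of $\Phi$ with
respect to $e$ at $y^0$ is $c\lambda$. So there is a neighborhood $O$ of
$y^0$, a product of two balls in these coordinates, such that for all $\Psi$
close to $\Phi$ and all $(z,e)\in D_n\cap O$,
\[
\Psi(z,e)-\Psi(z,0)\ge c\lambda(e)-\frac c2|e|\ge\frac c2|e|.
\]
Since $(z,0)\in D_n$, every minimum point in $O$ has $e=0$.

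It remains to see that the minimum points tend to $y^0$ as $\Psi\to\Phi$ and
$a\to z(y^0)$. In case (b) this follows from compactness. In case (a) the
point $(a,0)$ is feasible. Hence any limit $y$ of minimum points satisfies
$f_0(y)=0$ and $z(y)=z(y^0)$. By (R2), $y$ lies in the tangent space of
$\Sigma$, on which $z$ is injective. Thus $y=y^0$.
\end{proof}

\section{Robustly forcible properties}\label{STAB}

In this section we show that two kinds of conditions can be forced along a
ridge: the list of small colored subgraphs that occur, and the constancy of
certain degrees.

\begin{definition}
A {\bf machine} is a graphon $M$ of total measure less than $1$, partitioned
into independent sets of positive measure called the {\it colors}
$1,\dots,q$, together with {\it tests} $(i_j,S_j)$, $j=1,\dots,J$, where
$J\ge1$. Here $i_j$ is a color, and $S_j$ is a union of other colors with
$\mu(S_j)>1/2$. We require that on the color $i_j$ the total degree is
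constant, and the degree into $S_j$ is a positive constant.

An {\bf $N$-imitation} of $M$ in a graphon $U$ is a system of $q$ disjoint
sets of vertices of $U$, also called colors, with the following properties.
\begin{itemize}
\item[(I1)] A colored graph with at most $N$ nodes occurs in it if and only if
it occurs in $M$.
\item[(I2)] For each $j$, the degree into $S_j$ is constant on the color
$i_j$.
\item[(I3)] If $x$ is uncolored, then on each color $U(x,.)$ is identically
$0$ or identically $1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{THM:STAB}
Let $M$ be a machine, let $N\ge2$ and $\eps>0$, and let $n$ be sufficiently
large in terms of $q$, $J$ and $N$. Then $D_n$ has a ridge $\Sigma$ within
distance $\eps$ of $\tn(M)$ such that every graphon $U$ with
$\tn(U)\in\Sigma$ contains an $N$-imitation of $M$.
\end{theorem}

The proof takes up the rest of this section.

\subsection{Tags and models}

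Put $s_0=2(q+J)+30$. For $0\le j\le J$ and $s'\ge s_0$ consider the following
tree with $s'$ nodes. Two nodes $a$ and $b$ are connected by a path of length
$j+1$. Pendant paths of lengths $1$ and $2$ are attached to $a$, and pendant
paths of lengths $1$, $2$ and $s'-j-8$ to $b$. Let $T_j(s')$ be the complement
of this tree.

The graph $T_j(s')$ has no twins and no three independent nodes, and each of
its nodes has at most four non-neighbors. In the tree, $a$ and $b$ are the
only nodes of degree $3$ and $4$, respectively. It follows that an induced
embedding of $T_j(s')$ into $T_{j'}(s'')$ exists only if $j=j'$, and then it
is the obvious inclusion.

Let $n\ge2s_0+N+3$ and $s=n-3$. We call $\Pi=T_0(s_0)$ the {\it palette} and
fix distinct nodes $p_1,\dots,p_q$ in it. For $j\ge1$ we call $T_j=T_j(s)$ the
$j$-th {\it tag}, and $T_j(s_0)\subseteq T_j$ its {\it head}. We consider two
kinds of graphons, called {\it models}.

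The {\it main model} $W_0$ is the disjoint union of $M$ and blow-ups of
$\Pi,T_1,\dots,T_J$, with the following further edges. Each color $i$ is
joined to the class of $p_i$. For each $j$, the color $i_j$ is joined to the
class of $a$ in $T_j$, and $S_j$ is joined to the class of $b$ in $T_j$. We
take the blow-ups so small that the total measure is less than $1$ and
$|\tn(W_0)-\tn(M)|<\eps$.

An {\it auxiliary model} consists of a blow-up of one tag and at most nine
further independent sets, each of type $A$, $S$ or $O$. The sets of type $A$
are joined to the class of $a$ and those of type $S$ to the class of $b$;
there are no other edges to the tag. The values between the further sets are
arbitrary, except that they are $0$ between two sets of type $A$.

A graph in $\FF_n$ is {\it allowed} if it occurs in some model, and {\it
forbidden} otherwise.

\begin{lemma}\label{LEM:CANON}
Let $s'\ge s_0$. In any model, almost every copy of $T_j(s')$ sends each node
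into the class of the same node of the palette (if $j=0$) or of the $j$-th tag
(if $j\ge1$).
\end{lemma}

\begin{proof}
The copy has at most two nodes in each independent set. A vertex outside the
palette and the tags has neighbors in at most $q+J+10$ of the independent sets
making up the model. It would have fewer than $s_0-5$ neighbors in the copy,
and so it is not in the copy. There are no edges between the different
blow-ups and $T_j(s')$ is connected, so the copy lies in one blow-up. Having
no twins, it meets each class at most once. It therefore defines an induced
embedding, which must be the inclusion.
\end{proof}

In particular, an allowed graph containing an induced $\Pi$ occurs in $W_0$.

\subsection{Coordinates}

Let $\sigma_j$ be the graph $T_j$ with a pendant node attached to $a$. An
allowed graph is {\it tagged} if it contains an induced $\sigma_j$ for some
$j$. This $j$ is unique, by Lemma \ref{LEM:CANON} and since $2s>n$.

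Given a copy of $T_j$, we say that a further node has {\it type} $A$, $S$ or
$O$ if its neighborhood in the copy is $\{a\}$, $\{b\}$ or $\emptyset$,
respectively. It has type $v\in V(T_j)$ if it has the same neighborhood in the
copy as $v$. By Lemma \ref{LEM:CANON}, in an allowed graph every further node
has a type, a node of type $v$ is a twin of $v$, and no two nodes of type $A$
are adjacent.

Define a {\it pattern} as a graph $H$ with at most three typed nodes such that
\begin{itemize}
\item some node has type $A$, and no two nodes of type $A$ are adjacent;
\item the nodes with types in $V(T_j)$ are isolated;
\item every component contains a node whose type is not $O$.
\end{itemize}
Attaching $H$ to $T_j$ according to the types, with each node of type $v$ made
a twin of $v$, gives a tagged graph $T_j+H$. This is a bijection between
isomorphism classes of patterns and of tagged graphs containing $\sigma_j$.

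Let $t_j(H,U)$ be the probability that in a $U$-random graph on
$V(T_j)\cup V(H)$ the nodes of $T_j$ induce $T_j$, the nodes of $H$ have their
prescribed types, and all edges of $H$ are present. This is a sum of induced
densities of graphs in $\FF_n$. Apart from forbidden graphs, its terms are the
graphs $T_j+H'$ for the patterns $H'\supseteq H$ on the same nodes. By
triangularity, the following functions form a system of linear coordinates on
$\R^{\FF_n}$:
\[
t_\ind(F,.)~~(F\text{ forbidden}),\qquad
t_\ind(F,.)~~(F\text{ allowed and untagged}),\qquad t_j(H,.).
\]

For a copy $(\tau,x)$ of $\sigma_j$ in $U$, where $\tau$ is the copy of $T_j$,
define two column vectors
\[
\xi=\bigl(1,~w_v~(v\in V(T_j)),~w_A,~w_S\bigr),\qquad d=(d_S,d_O).
\]
Here $w_Y$ is the probability that a further random vertex has type $Y$, and
$d_Y$ is the probability that it has type $Y$ and is adjacent to $x$. It is
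important that $\xi$ depends on $\tau$ only. Let $\int_j$ denote integration
over $(\tau,x)$, weighted by the probability that the tuple induces
$\sigma_j$. Put
\[
G_j^{\xi\xi}=\int_j\xi\xi^\top,\qquad G_j^{d\xi}=\int_jd\,\xi^\top,\qquad
G_j^{dd}=\int_jd\,d^\top.
\]
Up to the symmetry of the first and last matrix, their entries are distinct
coordinates $t_j(H,.)$. They correspond, respectively, to the patterns without
edges, those with a single edge which has an end of type $A$, and the paths
whose middle node has type $A$. Two kinds of patterns remain: the paths with
both ends of type $A$, and the patterns having an edge with no end of type
$A$.

We call a coordinate {\it free} if it does not belong to a forbidden graph and
is not an entry of any $G_j^{d\xi}$ or $G_j^{dd}$. On the open set where all
$G_j^{\xi\xi}$ are positive definite, put
\[
\Lambda_j=G_j^{d\xi}(G_j^{\xi\xi})^{-1},\qquad
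\Delta_j=G_j^{dd}-\Lambda_jG_j^{\xi\xi}\Lambda_j^\top.
\]
Let $e$ be the vector formed by the induced densities of the forbidden graphs
and the symmetric matrices $\Delta_j$. Then $e$, the matrices $\Lambda_j$ and
the free coordinates together form a smooth coordinate system. On $D_n$ we
have
\begin{equation}\label{EQ:SCHUR}
\Delta_j=\int_j(d-\Lambda_j\xi)(d-\Lambda_j\xi)^\top,
\end{equation}
so $\Delta_j$ is positive semidefinite. Hence on $D_n$,
\begin{equation}\label{EQ:CONE}
\lambda(e):=\sum_{F\text{ forbidden}}t_\ind(F,.)+\sum_j\tr\,\Delta_j\ \ge\ |e|.
\end{equation}

\subsection{Filling the ridge}

In the main model, $\xi$ and $d$ are constant for each $j$. This follows from
Lemma \ref{LEM:CANON} and the degree conditions in the definition of a
machine. Both entries of $d$ are positive. Choose two nodes $v',v''$ of $T_j$
other than $a$ and $b$. Let $L_j^0$ be the matrix of the form
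$L_j^0\xi=(c'w_{v'},c''w_{v''})$ for which $d=L_j^0\xi$ holds in $W_0$; here
$c',c''>0$.

\begin{lemma}\label{LEM:FILL}
Arbitrarily close to $\tn(W_0)$ there is a point $y^0$ at which all
$G_j^{\xi\xi}$ are positive definite, $e=0$ and $\Lambda_j=L_j^0$, and such
that every point near $y^0$ with $e=0$ belongs to $D_n$.
\end{lemma}

\begin{proof}
For $L=(L_1,\dots,L_J)$ near $L^0$, call a graphon {\it $L$-good} if no
forbidden graph occurs in it, and $d=L_j\xi$ for almost every copy of each
$\sigma_j$. Disjoint unions of $L$-good graphons are $L$-good. We use three
kinds of them.

\smallskip

(i) In the main model, change the measures $w_{v'}$ and $w_{v''}$ in each tag
so as to solve $d=L_j\xi$. This affects neither $d$ nor the vectors belonging
to the other tags. We get an $L$-good graphon $W_0(L)$, whose parameters
depend smoothly on $L$.

\smallskip

(ii) Take a blow-up of an allowed untagged graph $F$, with arbitrary class
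sizes. A model is a finite union of independent sets, so repeated doubling
shows that every graph occurring in the blow-up occurs in a model. No
$\sigma_j$ occurs in the blow-up, because $\sigma_j$ has no twins.

\smallskip

(iii) Take a blow-up of $T_j$ with class sizes $w_v$, and a set of type $A$
and measure $w_A$. For $Y\in\{S,O\}$ take two sets $Y^0$ and $Y^1$ of type
$Y$, with total measure $w_Y$. Between the set of type $A$ and $Y^0$ put the
value $0$, and between it and $Y^1$ a value $p_Y\in(0,1)$. Let
$\mu(Y^1)=(L_j\xi)_Y/p_Y$, which must lie in $(0,w_Y)$. Split each of
$S^0,S^1,O^0,O^1$ into a left and a right half. Between left and right halves
put the values given by a symmetric $4\times4$ matrix $\theta$ with entries in
$(0,1)$, and put $0$ between halves on the same side. This is an $L$-good
auxiliary model. Its parameters $w,p,\theta$ range over a nonempty open set,
invariant under scaling $w$.

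\begin{claim}\label{CLAIM:INDEP}
For $L=L^0$, no nontrivial linear combination of the free coordinates vanishes
on all graphons of kinds {\rm(ii)} and {\rm(iii)}.
\end{claim}

On a blow-up of $F$ the coordinates $t_j(H,.)$ vanish. The others are
polynomials in the class sizes, and the product of all class sizes appears as
a monomial only in $t_\ind(F,.)$. So the untagged graphs have coefficient $0$,
and we may consider a single $j$ and the graphons (iii).

Let $\pi=w_A\prod_vw_v$. A pattern having an edge with no end of type $A$ has
density
\[
\frac\pi2\sum_{\alpha,\beta}\theta_{\alpha\beta}\,\mu(\alpha)\mu(\beta)\,
g(\alpha)g'(\beta),
\]
where $\alpha,\beta$ run over $S^0,S^1,O^0,O^1$, and $g,g'$ are among the four
linearly independent functions $\one_S$, $p_S\one_{S^1}$, $\one_O$,
$p_O\one_{O^1}$. Different patterns give different unordered pairs $\{g,g'\}$,
and hence independent linear forms in $\theta$. The other patterns do not
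involve $\theta$, so these patterns have coefficient $0$. The path with ends
of type $A$ and middle node of type $Y$ has density
$\pi w_Ap_Y(L^0_j\xi)_Y$. Among the remaining free coordinates it is the only
one depending on $p_Y$, so it has coefficient $0$. Finally, the entries of
$G_j^{\xi\xi}=\pi\xi\xi^\top$ on and above the diagonal are distinct
monomials. This proves the Claim.

\smallskip

On the families (ii) and (iii), each free coordinate is homogeneous of
positive degree in the measures. A combination with zero differential is
therefore constant under scaling, and so it is zero. By the Claim, we can thus
choose finitely many graphons of kinds (ii) and (iii) whose parameters, taken
together, map submersively to the free coordinates of their disjoint union.
Scaling all measures by a common factor only rescales each coordinate, so we
may take these graphons as small as we like.

Add $W_0(L)$ to this union, and let $y^0$ be the resulting density vector at
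$L=L^0$. As the parameters vary, $G_j^{\xi\xi}$ covers a neighborhood of its
value at $y^0$ and stays positive semidefinite. So it is positive definite at
$y^0$. For all nearby parameters and all $L$ near $L^0$ the union is $L$-good,
which gives $e=0$ and $\Lambda_j=L_j$. Hence $L$ and the parameters map
submersively to the manifold $\{e=0\}$, and the image contains a neighborhood
of $y^0$ in it.
\end{proof}

Let $\Sigma$ be a small neighborhood of $y^0$ in $\{e=0\}$, and put
\[
f_0=\sum_{F\text{ forbidden}}t_\ind(F,.)+\sum_j\int_j|d-L_j^0\xi|^2.
\]
This is a linear function of the coordinates, nonnegative on $D_n$ and zero at
$y^0$. Condition (R1) holds by \eqref{EQ:CONE}. The difference
\[
f_0-\lambda(e)=\sum_j\tr\bigl((\Lambda_j-L_j^0)G_j^{\xi\xi}
(\Lambda_j-L_j^0)^\top\bigr)
\]
vanishes to second order at $y^0$. At a zero of $f_0$ in $D_n$ the forbidden
coordinates vanish, and
\[
G_j^{d\xi}=L_j^0G_j^{\xi\xi},\qquad G_j^{dd}=L_j^0G_j^{\xi\xi}(L_j^0)^\top.
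\]
These equations define a linear subspace through $y^0$. Near $y^0$ it is
contained in $\Sigma$, so it lies in the tangent space. Thus (R2) holds, and
$\Sigma$ is a ridge.

\subsection{Finding the imitation}

Given a copy $\rho$ of $\Pi$, say that a further node has {\it color} $i$ if
its neighborhood in $\rho$ is $\{p_i\}$. Let $m(\rho)$ be the probability that
a further random vertex has a color. For a colored graph $H$, let $\Pi+H$ be
obtained by attaching $H$ to $\Pi$ according to the colors. In $W_0$ we have
\begin{equation}\label{EQ:HALF}
\int_{\Pi+H}\Bigl(m(\rho)-\frac12\Bigr)>0,\qquad
\int_j\Bigl(w_S-\frac12\Bigr)>0
\end{equation}
for every $j$, and every $H$ with at most $N$ nodes that occurs in $M$. The
first integral is over the copies of $\Pi+H$, weighted as before. Both left
hand sides are linear functions of $\tn$. So we can choose $y^0$ and $\Sigma$
so that \eqref{EQ:HALF} holds on $\Sigma$, and $\Sigma$ is within $\eps$ of
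$\tn(M)$.

\begin{proof}[Proof of Theorem \ref{THM:STAB}]
Let $\tn(U)\in\Sigma$. Then every graph in $\FF_n$ occurring in $U$ is
allowed.

First, $U$ takes only the values $0$ and $1$ between a copy of $\Pi$ or $T_j$
and a further vertex $y$. Otherwise we double the node in question. We obtain
an allowed graph with two copies of $\Pi$ or $T_j$ that differ in one node,
and with $y$ adjacent to exactly one version of that node. This contradicts
Lemma \ref{LEM:CANON}. So colors and types are sets of vertices.

By \eqref{EQ:HALF} we can fix a copy $\rho$ of $\Pi$ with $m(\rho)>1/2$. We
show that its colors form an imitation.

If a colored graph $H$ with at most $N$ nodes occurs in these colors, then
$\Pi+H$ is allowed, and by Lemma \ref{LEM:CANON}, $H$ occurs in $M$.
Conversely, let $H$ occur in $M$. By \eqref{EQ:HALF}, the copies of $\Pi+H$
whose palette $\rho'$ has $m(\rho')>1/2$ have positive measure. For each of
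them, the vertices $z$ having a color with respect to both $\rho$ and $\rho'$
have positive measure. The graph on $\rho$, $\rho'$, $z$ and the copy of $H$
is connected, and so it occurs in $W_0$. By Lemma \ref{LEM:CANON},
corresponding nodes of $\rho$ and $\rho'$ are twins in it. So the copy of $H$
has the right colors with respect to $\rho$ too. This proves (I1).

Let $x,x'$ have the same color, and let $y$ be an uncolored vertex with
$U(x,y)>0$. The graph on $\rho,x,x',y$ with the edge $xy$ occurs in $W_0$.
There $y$ lies in the palette or in a tag, so it is adjacent to $x'$. Hence
$U(x',y)=1$, which proves (I3).

For (I2), use \eqref{EQ:HALF} to fix a copy $\tau$ of $T_j$ with $w_S>1/2$.
Fix a colored vertex $z$ of type $S$. Let $y$ be any vertex that has a color
or has type $A$ or $S$. The graph on $\rho$, the head of $\tau$, $z$ and $y$
is connected, so it occurs in $W_0$. There $y$ lies in $M$, since it has
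exactly one neighbor in $\rho$ or in the head. So $y$ has a color, and its
neighborhood in the head is $\{a\}$ exactly if this color is $i_j$, and
$\{b\}$ exactly if it belongs to $S_j$. In these two cases the graph on $\tau$
and $y$ is allowed, so $y$ has a type, which can only be $A$ or $S$,
respectively.

Thus the vertices of type $A$ form the color $i_j$, and those of type $S$ form
$S_j$. Since $\Delta_j=0$, equation \eqref{EQ:SCHUR} gives
$d(\tau,x)=\Lambda_j\xi(\tau)$ for almost all $x$ of type $A$. The right hand
side does not depend on $x$, which proves (I2).
\end{proof}

\section{A universal machine}\label{MACH}

\subsection{The construction}

If the binary expansion of a positive integer $k$ is $1u$, let $I_k$ be the
interval of numbers in $[0,1]$ whose binary digits begin with the word $u$. So
$I_1=[0,1]$, and $I_{2k}$ and $I_{2k+1}$ are the halves of $I_k$. A subset of
$[0,1]^2$ is {\it verifiable} if, up to a null set, it equals
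$\bigcup_{(k,l)\in R}I_k\times I_l$ for a recursively enumerable relation $R$.
We need seven verifiable sets.

For $i=0,1$, let $B_i$ be the set of pairs $(x,y)$ such that, for some $h$,
the digits of both $x$ and $y$ begin with $1^h0$, and the $h$-th program, run
on the remaining digits, outputs $i$.

Fix a computable way of reading off from the digits of almost every
$x\in[0,1]$ a nonempty finite set $K(x)\subset\N$ and numbers
$v_i(x)\in[0,1]$, $i\in K(x)$. We require that every nonempty finite set has
positive probability, and that given $K(x)$ the numbers are independent and
uniform. These data define a box
\[
\beta(x)=\{u\in[0,1]^\N:~u_i<v_i(x)\text{ for all }i\in K(x)\}.
\]
The sets $\{y<\vol\,\beta(x)\}$ and $\{y>\vol\,\beta(x)\}$ are verifiable, and
so are the following relations:
\begin{align*}
x\prec x'&:\quad K(x')\subseteq K(x)\text{ and }v_i(x)<v_i(x')
\text{ for }i\in K(x');\\
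x'\prec_1x&:\quad K(x')=\{\max K(x)\}\text{ and }v_i(x')<v_i(x)
\text{ for }i\in K(x');\\
x'\prec_2x&:\quad K(x')=K(x)\setminus\{\max K(x)\}\text{ and }v_i(x')<v_i(x)
\text{ for }i\in K(x').
\end{align*}

Take recursively enumerable relations describing these seven sets. Add the set
of pairs $(k,k)$ with $k$ a power of $2$, and the set of the other pairs
$(k,k)$. Each of these nine relations is accepted by a finite automaton with
two binary stacks, since such automata simulate Turing machines. Here the
integer $1u$ stands for the stack $u$, with its last digit on top. For each
state $p$ of each automaton, let $R_p$ be the set of pairs $(k,l)$ accepted
when starting from $p$. Let $\RR$ be the finite list of all the relations
$R_p$, which include the nine relations, and of the relation
$\{(k,2k):~k\ge1\}$.

We first define a $0/1$ valued colored graphon on a space of finite measure.
It has the following parts, and only the edges listed.

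\begin{itemize}
\item {\it The rope} consists of classes $E_{k,1}$ and $E_{k,2}$ of measure
$2^{-k/2}$ for $k\ge1$. It has three colors, given by $k$ modulo $3$. We join
$E_{k,i}$ to $E_{k+1,i}$.

\item $E_0$, $Q$ and $Q'$ are colors of measure $1$. We join $E_0$ to
$E_{1,1}$ and $E_{1,2}$. We join $Q$ to the classes $E_{k,1}$ with
$k=1,2,4,8,\dots$, and $Q'$ to the rest of the rope.

\item {\it The tracks} $V^\alpha$ are colors consisting of classes
$V_k^\alpha$ of measure $2^{-(k+1)/2}$ for $k\ge1$. We join $V_k^\alpha$ to
$E_{k,1}$ and $E_{k,2}$. There are two special tracks $V^1,V^2$. In addition,
each $R\in\RR$ has two tracks $V^\alpha,V^{\alpha'}$ of its own, and we join
$V_k^\alpha$ to $V_l^{\alpha'}$ for $(k,l)\in R$.

\item The colors $X,Y,Z$ are copies of $[0,1]$. We join $V_k^1$ to $I_k$ in
each of them. We join $V_k^2$ to $I_{2k}$ in $X$ and to $I_{2k+1}$ in $Y$. A
vertex $x\in X$ is adjacent to $y\in Y$ if $(x,y)\in B_1$, and to $z\in Z$ if
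$z<\vol\,\beta(x)$.

\item The color $C$ is $[0,1]^\N$ with the product measure. We join $x\in X$
to $\beta(x)\subseteq C$.
\end{itemize}

Writing $\deg_\Omega$ for the degree into a color $\Omega$, we have the
following {\it balance equations}:
\begin{align}
&\text{on the rope color }c:&&\deg_{c+1}=\deg_{V^\alpha}\ \ (\text{all }\alpha),
\label{EQ:B1}\\
&&&\deg_{c-1}+\deg_{E_0}=\deg_{V^1}+\deg_{V^2};\label{EQ:B2}\\
&\text{on }V^1:&&\deg_Y=\deg_X,\qquad\deg_Z=\deg_X;\label{EQ:B3}\\
&\text{on }V^2:&&\deg_Y=\deg_X;\label{EQ:B4}\\
&\text{on }X:&&\deg_C=\deg_Z.\label{EQ:B5}
\end{align}
Call the six colors on which they are stated {\it tested}. Given a graph $G$
and $0<\eta<1/2$, we turn this graphon into a machine $M$ in four steps.

First, add a class of {\it blank} vertices to each tested color, and join
these only to a new color $P$. They satisfy the balance equations trivially.

Second, complement the edges between each tested color and the colors on the
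right hand sides of its equations. No such pair of colors is used on a left
hand side. Each equation now says that the degree into the union of the colors
appearing in it equals a positive constant.

Third, let $\omega$ exceed the total measure so far. For each tested color add
a new color $[0,\omega]$, and join each vertex $x$ of the tested color to the
interval $(\deg(x),\omega]$, where $\deg(x)$ is its degree before this step.
The total degree becomes constant on each tested color.

Fourth, scale the total measure to $\eta/2$. Add a disjoint blow-up of $G$
with equal classes and total measure $1-\eta$, each class being a new color.
Each balance equation gives a test, whose set $S_j$ consists of the colors in
the equation and this blow-up.

The numbers of colors and tests do not depend on $\eta$, and $\tn(M)$ tends to
the density vector $\tn(G)$ of $G$ as $\eta\to0$.

\subsection{The rope in an imitation}

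For the rest of this section and the next, $U$ is a graphon containing an
$N$-imitation of $M$. When speaking of adjacency, we undo the complementation
of the second step, both in $M$ and in $U$.

A {\it rule} is a statement that certain colored graphs do not occur. We shall
use finitely many rules, each true in $M$ by inspection, and we choose $N$
larger than the number of nodes in any of them. By (I1) they hold in the
imitation. A rule saying that any two vertices of a set are twins shows that
this set is a class, provided it has positive measure; here we use (I3) for
the uncolored vertices.

For example, $E_0,Q,Q'$ and $P$ are classes. By (I1), each tested color has
vertices adjacent to $P$, and these blank vertices have no neighbors in the
colors appearing in its equations. By (I2), the difference of the two sides of
each balance equation is constant. The blank vertices show that the constant
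is $0$. So {\it the balance equations hold in $U$}.

Let $E_{1,1}$ be the set of rope vertices adjacent to $E_0$ and $Q$, and
$E_{1,2}$ the set of those adjacent to $E_0$ and $Q'$. Recursively, let
$E_{k+1,i}$ be the neighborhood of $E_{k,i}$ in the next rope color.

\begin{lemma}\label{LEM:ROPE}
The sets $E_{k,i}$ are disjoint classes, and $\mu(E_{k,1})=\mu(E_{k,2})$. The
neighborhood of $E_{k,i}$ in the rope consists of $E_{k+1,i}$ and, for $k>1$,
of $E_{k-1,i}$. The classes $E_{k,1}$ and $E_{k,2}$ have the same neighbors
outside the rope, $Q$ and $Q'$. Their neighborhood in a track $V^\alpha$ is a
class $V_k^\alpha$.
\end{lemma}

\begin{proof}
We use the following rules.
\begin{itemize}
\item[(a)] Two vertices of the same rope color, or of the same track, with a
common neighbor in the rope are twins. So are two rope vertices adjacent to
$E_0$ and to the same one of $Q,Q'$.
\item[(b)] Two rope vertices with a common neighbor in $E_0$ or in a track
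have the same neighbors outside the rope, $Q$ and $Q'$. So do their neighbors
in the next rope color.
\item[(c)] A rope vertex adjacent to $E_0$ has color $1$ and no neighbor in
the preceding rope color. No rope vertex is adjacent to both $Q$ and $Q'$.
\end{itemize}
For (b), note that $E_{k,1}$ and $E_{k,2}$ have equal degrees before the third
step of the construction, because $Q$ and $Q'$ have equal measure.

By (I1) and (a), the sets $E_{1,i}$ are classes. Put $E_{0,i}=E_0$. Suppose
that $E_{k,i}$ is a class whose neighborhood in the union of $E_0$ and the
preceding rope color is $E_{k-1,i}$; for $k=1$ this holds by (c). By
\eqref{EQ:B1} and \eqref{EQ:B2}, the set $E_{k+1,i}$ and the neighborhood of
$E_{k,i}$ in each track have measure $\mu(E_{k-1,i})/2>0$. By (a) they are
classes. Again by (a), the neighborhood of $E_{k+1,i}$ in the preceding color
is a class containing $E_{k,i}$. It equals $E_{k,i}$, since membership in
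$E_{k,i}$ is defined by color and adjacency. By (c), $E_{k+1,i}$ is not
adjacent to $E_0$. This completes the induction.

For the same reason, two of the classes $E_{k,i}$ are equal or disjoint.
Following two equal classes back to the first level and using (c), we see that
their indices agree. Rule (b), applied inductively, and (I3) show that
$E_{k,1}$ and $E_{k,2}$ have the same neighbors outside the rope, $Q$ and
$Q'$. Finally, $\mu(E_{k,i})=2\mu(V^1_{k+1})$ for both values of $i$.
\end{proof}

There may be other vertices in the rope and in the tracks. They will play no
role.

\subsection{Computation in an imitation}

For $R\in\RR$ with tracks $V^\alpha,V^{\alpha'}$, let $R^U$ be the set of
pairs $(k,l)$ for which $V_k^\alpha$ and $V_l^{\alpha'}$ are joined in $U$.

\begin{lemma}\label{LEM:COMP}
$R\subseteq R^U$ for every $R\in\RR$.
\end{lemma}

\begin{proof}
Represent an integer $k$ by a vertex of $E_{k,1}$ together with a vertex of
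each $V_k^\alpha$. Each of the statements $k=1$, $l=k$, $l=k+1$ and
$(k,l)\in R$ is witnessed by one edge between the representatives and $E_0$.
By Lemma \ref{LEM:ROPE}, such representatives and witnesses exist in $U$ as
well. So an implication between boundedly many such statements, if true for
the relations $R$, is a rule, and it is true for the relations $R^U$.

The relation $\{(k,2k)\}$ contains $(1,2)$, and with $(k,l)$ it contains
$(k+1,l+2)$. This proves the lemma for it. Hence the statements $l=2k$ and
$l=2k+1$ may also be used as hypotheses, and so may every stack operation. A
move of an automaton from $(p,k,l)$ to $(p',k',l')$ gives the implication
$(k',l')\in R_{p'}\Rightarrow(k,l)\in R_p$. For an accepting state, $R_p$
contains all pairs. The lemma follows by induction on the length of an
accepting computation.
\end{proof}

For $\Omega\in\{X,Y,Z\}$ let $\Omega_k$ be the neighborhood of $V_k^1$ in
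$\Omega$. By Lemma \ref{LEM:COMP} and the corresponding rules, $\Omega_1$
consists of all non-blank vertices of $\Omega$, the set $\Omega_k$ is the
disjoint union of $\Omega_{2k}$ and $\Omega_{2k+1}$, and the neighborhood of
$V_k^2$ in $X\cup Y$ is $X_{2k}\cup Y_{2k+1}$. Equations \eqref{EQ:B3} and
\eqref{EQ:B4} give
\[
\mu(X_k)=\mu(Y_k)=\mu(Z_k),\qquad\mu(X_{2k})=\mu(Y_{2k+1}).
\]
So every $\Omega_k$ is split into equal halves. Hence there are maps
$\varphi:~\Omega_1\to[0,1]$ with $\varphi^{-1}(I_k)=\Omega_k$, which carry the
normalized measure to the Lebesgue measure.

If $(\varphi(x),\varphi(y))$ lies in one of our seven verifiable sets, then it
lies in a rectangle $I_k\times I_l$ with $(k,l)\in R\subseteq R^U$. This is
witnessed by the representatives of $k$ and $l$. So {\it membership in these
sets may be used as a hypothesis of a rule}.

\section{Imitations are wild}\label{WILD}

\subsection{Twisting the rope}

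\begin{prop}\label{PROP:W1}
$U$ is not finitely forcible.
\end{prop}

\begin{proof}
Each class $E_{k,i}$ is joined to exactly one of $Q$ and $Q'$. If $k$ is not a
power of $2$, then Lemma \ref{LEM:COMP} and the corresponding rule show that
this is $Q'$. If $k$ is a power of $2$, we use the rule that two rope vertices
on such a level, joined to the same one of $Q,Q'$, are twins. The classes
$E_{k,1}$ and $E_{k,2}$ have different neighbors in the rope, so exactly one
of them is joined to $Q$.

Put $E_k=E_{k,1}\cup E_{k,2}$, $g_k=\one_{E_{k,1}}-\one_{E_{k,2}}$ and
$g=\one_Q-\one_{Q'}$. Write $u\odot v$ for the function
$u(x)v(y)+v(x)u(y)$. By Lemma \ref{LEM:ROPE},
\[
U=U_0+\frac12\sum_{k\ge1}g_k\odot g_{k+1}
+\frac12\sum_{j\ge0}\theta_j\,g_{2^j}\odot g,
\]
where $\theta_j=\pm1$, and $U_0(x,.)$ is constant on each $E_k$. Let $U_j$ be
obtained by changing the sign of $\theta_j$. It is a graphon: we have
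exchanged the edges of $E_{2^j,1}$ and $E_{2^j,2}$ to $Q\cup Q'$.

Let $F$ have fewer than $2^{j-1}-1$ nodes. Split the integral $t(F,U)$
according to which set $E_k$, if any, contains each variable. In each term
there are unoccupied levels $k^-$ and $k^+$ with
\[
2^{j-1}<k^-<2^j<k^+<2^{j+1}.
\]
Exchange $E_{k,1}$ and $E_{k,2}$ by a measure preserving map for all
$k^-<k<k^+$. Outside $E_{k^-}\cup E_{k^+}$ this transforms $U$ into $U_j$.
Hence $t(F,U)=t(F,U_j)$.

On the other hand, let $j\ge1$ and $\ell=2^{j-1}+2$. The density of the cycle
$C_\ell$ is the trace of the $\ell$-th power of the kernel operator. Compute
it as a sum over closed walks, in an orthonormal basis containing multiples of
$g$ and of all $g_k$. Since $\mu(E_{k,1})=\mu(E_{k,2})$, the kernel $U_0$
annihilates every $g_k$. So the only nonzero entries at $g_k$ lead to
$g_{k\pm1}$ and, if $k$ is a power of $2$, to $g$. A closed walk that uses the
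entry between $g$ and $g_{2^j}$ an odd number of times contains a cycle
through this entry. The only such cycle of length at most $\ell$ is
\[
g,~g_{2^{j-1}},~g_{2^{j-1}+1},~\dots,~g_{2^j},
\]
and its weight is a nonzero multiple of $\theta_j$. Hence
$t(C_\ell,U)\ne t(C_\ell,U_j)$. Since $j$ can be arbitrarily large, no finite
family forces $U$.
\end{proof}

\subsection{Universality and regularity partitions}

\begin{prop}\label{PROP:W2}
$U$ has properties {\rm(W2)} and {\rm(W4)}, and $T(U)$ is not compact.
\end{prop}

\begin{proof}
For $x\in X_1$ and $y\in Y_1$ we have $U(x,y)=i$ whenever
$(\varphi(x),\varphi(y))\in B_i$. If $B$ is computed by the $h$-th program,
then the vertices whose digits begin with $1^h0$ show that $U$ contains $B$.
This proves (W2).

For each $j\ge1$ take $2^j$ intervals of equal length, indexed by
$2^j\le i<2^{j+1}$, with total length $m_j=1/(j(j+1))$. Placed in order, they
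partition $[0,1]$. Let $B(x,y)$ be the $i$-th digit of $x$ if $y$ is in the
$i$-th interval. This bigraphon is computable, so $U$ contains it on some set
$X'\times Y'$. Vertices of $Y'$ over different intervals have neighborhoods at
$L_1$ distance at least $\mu(X')/2$. Since $U(y,.)\in T(U)$ for almost every
$y$, the space $T(U)$ is not compact.

Let $d=2^j$, and suppose that a stepfunction with at most $2^{d/2}$ steps is
within $\eps$ of $U$ in the cut norm. Let $\overline U$ be obtained from $U$
on $X'\times Y'$ by averaging the first variable over the steps. Averaging
does not increase the cut norm, so $U-\overline U$ has cut norm at most
$2\eps$ on $X'\times Y'$.

For a random $x\in X'$ and $d\le i<2d$, let $x_i$ be the $i$-th digit, let
$p_i$ be its conditional expectation given the step, and put $r_i=x_i-p_i$.
The conditional entropies of these $d$ digits sum to at least $d/2$. The
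binary entropy of $p$ is at most $2\sqrt{p(1-p)}$, so Jensen's inequality
gives
\[
{\sf E}\sum_i|r_i|={\sf E}\sum_i2p_i(1-p_i)\ge\frac d8.
\]
By Khintchine's inequality there are signs $\delta_i$ with
${\sf E}|\sum_i\delta_ir_i|\ge\sqrt d/16$. Test $U-\overline U$ against the
function on $Y'$ equal to $\delta_i$ over the $i$-th interval, and against the
sign of $\sum_i\delta_ir_i$ on $X'$. The result is at most four times the cut
norm, so
\[
8\eps\ge\mu(X')\mu(Y')\,\frac{m_j}{16\sqrt d}.
\]
The largest $j$ violating this inequality has $2^j$ of order
$\eps^{-2}/\log^4(1/\eps)$, which proves (W4).
\end{proof}

That weak regularity partitions may need $2^{\Omega(\eps^{-2})}$ classes was
first shown by Conlon and Fox \cite{CF}.

\subsection{The Hilbert cube}

\begin{prop}\label{PROP:W3}
$T(U)$ contains a homeomorphic copy of $[0,1]^\N$.
\end{prop}

\begin{proof}
We apply the notation for boxes to the vertices of $X_1$ through $\varphi$.
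For $u\in C$ and $x,x',x''\in X_1$ we have two rules.
\begin{itemize}
\item[(a)] If $x\prec x'$ and $u$ is adjacent to $x$, then $u$ is adjacent to
$x'$.
\item[(b)] If $x'\prec_1x$, $x''\prec_2x$, and $u$ is adjacent to $x'$ and
$x''$, then $u$ is adjacent to $x$.
\end{itemize}
Apply (a) to the vertices with $K(x)=\{i\}$. For almost every $u$ we get a
number $c_i(u)\in[0,1]$ such that $U(u,x)=\one(c_i(u)<v_i(x))$ for these $x$.
Let $c(u)=(c_i(u):~i\in\N)$. We claim that
\begin{equation}\label{EQ:BOX}
U(u,x)=\one\bigl(c(u)\in\beta(x)\bigr)
\end{equation}
almost everywhere on $C\times X_1$. If $c_i(u)>v_i(x)$ for some $i\in K(x)$,
apply (a) with $K(x')=\{i\}$ and $v_i(x)<v_i(x')<c_i(u)$. If
$c(u)\in\beta(x)$, use induction on $|K(x)|$, and apply (b) to vertices
$x',x''$ whose numbers $v_i$ lie between $c_i(u)$ and $v_i(x)$. In both cases
the vertices required form a set of positive measure.

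For $z\in Z$, two further rules give
$U(x,z)=\one(\varphi(z)<\vol\,\beta(x))$. So \eqref{EQ:B5} and \eqref{EQ:BOX}
yield
\[
\mu\{u\in C:~c(u)\in\beta(x)\}=\mu(Z)\,\vol\,\beta(x)
\]
for almost all $x\in X_1$. It follows that $c(u)$ is uniformly distributed on
$[0,1]^\N$.

Outside $X_1$ the function $U(u,.)$ does not depend on $u\in C$, by (I1) and
(I3). So by \eqref{EQ:BOX}, $U(u,.)$ is the image of $c(u)$ under a continuous
injection $[0,1]^\N\to L_1[0,1]$. This map is a homeomorphism onto its range.
The range lies in $T(U)$, because the product measure has full support.
\end{proof}

\section{Open sets of wild extremal problems}\label{MAIN}

\begin{theorem}\label{THM:MAIN}
For every graph $G$, every sufficiently large $n$ and every $\eps>0$, the set
$D_n$ has a ridge $\Sigma$ within distance $\eps$ of $\tn(G)$ such that every
graphon $U$ with $\tn(U)\in\Sigma$ is wild.
\end{theorem}

\begin{proof}
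Apply Theorem \ref{THM:STAB} to the machine of Section \ref{MACH} with a small
$\eta$, and use Propositions \ref{PROP:W1}, \ref{PROP:W2} and \ref{PROP:W3}.
\end{proof}

\begin{theorem}\label{THM:OPEN}
The following hold for every sufficiently large $n$.

\smallskip

{\rm(a)} There are graphs $F_1,\dots,F_r\in\FF_n$ and a nonempty open set of
pairs $(f,a)$, where $f$ ranges over all quantum graphs with at most $n$ nodes
and $a$ over $\R^r$, for which problem \eqref{EQ:PROB} is feasible and all its
optimal solutions are wild.

\smallskip

{\rm(b)} There is a nonempty open set of vectors $b\in\R^{\FF_n}$ for which
the least squares objective $\sum_{F\in\FF_n}(t(F,W)-b_F)^2$ is robustly wild.

\smallskip

{\rm(c)} Among the linear combinations $f$ of graphs with one or two
components, each in $\FF_n$, there is a nonempty open set for which every
graphon minimizing $t(f,W)$ is wild.
\end{theorem}

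\begin{proof}
Take a ridge from Theorem \ref{THM:MAIN}, with $G=K_2$, say. The linear
function $f_0$ is a quantum graph with at most $n$ nodes. Densities are
multiplicative over components, so a small change in the coefficients of a
quantum graph is a $C^1$-small change of a polynomial in $\tn$. Thus (a)
follows from Lemma \ref{LEM:RIDGE}(a).

For $b=y^0-\nabla f_0$ we have
\[
|y-b|^2=|y-y^0|^2+2f_0(y)+|\nabla f_0|^2.
\]
This function is robustly wild by Lemma \ref{LEM:RIDGE}(b). Robust wildness is
an open condition, which gives (b). Expanding the squares and dropping the
constant term gives (c).
\end{proof}

\begin{theorem}\label{THM:DENSE}
For every quantum graph $g$, every $\eps>0$ and every sufficiently large $n$
there is a robustly wild polynomial $\Phi$ on $\R^{\FF_n}$ such that
\[
|\Phi(\tn(W))-t(g,W)|<\eps
\]
for every graphon $W$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the minimum of $t(g,.)$, and choose a graph $G$ with
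$t(g,G)<\gamma+\eps/4$. For large $n$ we can write $t(g,W)=\Gamma(\tn(W))$
with a polynomial $\Gamma$. Theorem \ref{THM:MAIN} gives a ridge at a point
$y^0$ with $\Gamma(y^0)<\gamma+\eps/4$. Let $\chi$ be a smooth nondecreasing
function that is constant on $(-\infty,\gamma+\eps/4]$ and satisfies
$|\chi(u)-u|\le\eps/2$ for $u\ge\gamma$. For $c>0$ the function
\[
\chi(\Gamma(y))+c\bigl(f_0(y)+|y-y^0|^2\bigr)
\]
satisfies the conditions of Lemma \ref{LEM:RIDGE}(b), and so it is robustly
wild. For small $c$ it differs from $\Gamma$ by less than $\eps$ on $D_n$. A
sufficiently good polynomial approximation in the $C^1$ norm has both
properties.
\end{proof}

\section{Open problems and further directions}

Our perturbations involve connected graphs with at most $n$ nodes, where $n$
is the bound used to state the problem. Either constraints or products of
densities are needed to keep the optimum near $y^0$. This leaves one natural
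family of problems untouched.

\begin{question}
Is there an open set of quantum graphs $f$, in the space spanned by all graphs
with at most $n$ nodes, for which no unconstrained minimizer of $t(f,.)$ is
finitely forcible?
\end{question}

The value of $n$ produced by our proof is large, since it exceeds the number
of states of a universal automaton.

\begin{question}
What is the smallest $n$ for which $D_n$ has a ridge none of whose points is
realized by a stepfunction?
\end{question}

The examples of \cite{GKV,GKK,CKM} are unique solutions of their problems,
while ours are not, by (W1). Even with a different machine, the small
components used in Lemma \ref{LEM:FILL} are not determined.

\begin{question}
Is there an open set of problems \eqref{EQ:PROB} each of which has a unique
optimal graphon up to weak isomorphism, and this graphon satisfies
(W2)--(W4)?
\end{question}

Finally, our ridges lie in faces on which some induced densities vanish. For
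this reason (W2) speaks only of bipartite graphons.

\begin{question}
Is there an open set of problems all of whose optimal graphons are wild and
contain every finite graph as an induced subgraph with positive density?
\end{question}

\end{document}
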